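\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Esp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}

\title{Why learning in a changing world stops or cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A decision maker tracks a binary Markov state and pays a fixed and a variable cost for each update.
\citet{barilla} shows that optimal learning ultimately ends or becomes cyclical.
I give a short proof of this theorem.
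By compactness, the optimal policy generates only finitely many posteriors.
If learning never ends, the recurring posterior nearest to the invariant belief leads to an experiment that straddles this belief, and the two outcomes of that experiment repeat forever.
The value function and the optimal policy are also derived from the primitives, without an abstract fixed point theorem.
\end{abstract}

\section{Introduction}

Knowledge of a changing state wears out, and there are many ways to maintain it.
A retailer who surveys shifting demand could mix quick checks with thorough studies, space the surveys ever further apart, or keep revising their precision.
Which of these patterns can last under optimal behavior, and why?

The main result of \citet[Theorem 3]{barilla} answers the first question for a binary state.
After a finite time, the decision maker either gives up learning or repeats one cycle, with two target beliefs and a fixed waiting time after each.
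In this paper, I give a simpler proof of that theorem in its full generality.
Section~\ref{sec:model} recalls the model.

The main contribution is the argument for convergence (Section~\ref{sec:dynamics} and Appendix~\ref{app:main}).
It consists of two observations.
The beliefs that trigger an update form a compact set, which is covered by disjoint open intervals, each with its own pair of posteriors.
Hence only \emph{finitely many posteriors} ever arise.
Next, among the posteriors that arise infinitely often, take the one \emph{nearest to the invariant belief}.
The update that follows it has an outcome lying in the direction of the invariant belief.
That outcome also recurs, so it cannot be nearer and must overshoot.
This produces the cycle.

Second, I give direct proofs of the two facts on which the theorem rests: the value function is continuous, and the policy in question is optimal (Section~\ref{sec:policies} and Appendix~\ref{app:foundations}).
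No result of \citet{barilla} is assumed.
Lastly, Section~\ref{sec:discussion} adds an exponential bound on the length of the transitory phase, which the main proof does not need.

\subsection*{Related Literature}

The model, the optimal policy and the convergence theorem are due to \citet{barilla}.
So are the remarks that inward jumps carry beliefs toward the cycle and that an experiment straddling the invariant belief reproduces itself.
His proof is the only earlier one I know.
It enumerates a possibly infinite family of intervals, expresses their crossing times through independent geometric variables, and applies Kolmogorov's zero--one law to the sum.
It also needs every interval to be crossed at the first attempt with positive probability.
That probability is a product with one factor per interval, and its positivity is not automatic for an infinite family.
Barilla notes that finiteness would make the proof easier, and suggests piecewise analytic primitives as a sufficient condition.
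I show that the intervals actually used are always finite in number.
The extremal choice of a posterior then removes the crossing times as well, and requires no separate analysis near the invariant belief.

For the recursive equation, \citet{barilla} applies a fixed point theorem of \citet{mm} in a Riesz space.
I use one explicit inequality instead, adapting the convexity device of \citet{hj}.
The verification step is the usual one in impulse control \citep{bl}.
The choice of experiments is concavification, as in \citet{am}, \citet{kg} and, with costs, \citet{gk}.
I claim no novelty for these tools, and prove what is needed of each.

Beliefs that alternately drift and split also appear, without a fixed cost, in dynamic persuasion \citep{ely,rsv,ahns} and in Markov games with one informed player \citep{crrv,ars}.
The interval around the invariant belief plays a special role there too.
\citet{davies} obtains convergence to a steady state in a Gaussian model of costly learning with exogenous dates.

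\section{Model}\label{sec:model}

\paragraph{State and beliefs}
A hidden state in $\{0,1\}$ follows a continuous-time Markov chain with total transition rate $\lambda>0$ and invariant probability $\pi\in(0,1)$ of state $1$.
A belief is the probability of state $1$.
Without information, a belief $p$ drifts along
\[
p_t=\pi+e^{-\lambda t}(p-\pi).
\]
An experiment at $p$ is an element of $\B(p)$, the set of distributions on $[0,1]$ with mean $p$.

\paragraph{Policies}
Given a prior $p$, set $\tau_0=0$ and $Q_0=p$.
The decision maker (DM) chooses update times $\tau_1\le\tau_2\le\cdots$ in $[0,\infty]$, strictly increasing while finite, and experiments $F_1,F_2,\dots$
The pair $(\tau_n,F_n)$ is a measurable function of the earlier posteriors.
The belief $P_t$ drifts from $Q_{n-1}$ during $[\tau_{n-1},\tau_n)$.
If $\tau_n<\infty$, the belief reached is the mean of $F_n$, and $P$ jumps to a posterior $Q_n$ drawn from $F_n$.

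\paragraph{Information costs}
An update with experiment $F\in\B(p)$ costs $\kappa+C(F)$, where $\kappa>0$ and
\[
C(F)=\int c\,dF-c(p)\ \ge 0 .
\]
Here $c:[0,1]\to[0,\infty]$ is convex and finite on $(0,1)$.
It need not be differentiable.
At $p\in\{0,1\}$ the only experiment is uninformative, and $C=0$.
I take $c(0)$ and $c(1)$ to be the limits of $c$, possibly infinite, as for entropy and log-likelihood ratio costs.
This ensures that optimal experiments exist; Section~\ref{sec:discussion} covers other endpoint values.

\paragraph{Objective}
The flow payoff is any continuous function $u$ of the belief, and the discount rate is $r>0$.
The value of the problem is
\[
v(p)=\sup\ \Esp\Bigl[\int_0^\infty e^{-rt}u(P_t)\,dt-\sum_{n\ge1}e^{-r\tau_n}\bigl(C(F_n)+\kappa\bigr)\Bigr].
\]
Terms discounted over an infinite time are zero.
A policy whose updates accumulate in finite time with positive probability has payoff $-\infty$.
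After adding a constant to $u$, fix $M>0$ such that $0\le u\le rM$.

\section{Characterization of optimal policies}\label{sec:policies}

This section recovers Theorems 1 and 2 of \citet{barilla}.
The proofs are in Appendix~\ref{app:foundations}.

\subsection{Recursive equation}

For a bounded Borel function $g$ on $[0,1]$, define
\begin{align*}
\G g(p)&=\sup_{F\in\B(p)}\Bigl\{\int g\,dF-C(F)\Bigr\},\\
J_g(p,\tau)&=\int_0^\tau e^{-rt}u(p_t)\,dt+e^{-r\tau}\bigl(\G g(p_\tau)-\kappa\bigr),
\qquad
\Phi g(p)=\sup_{\tau\in[0,\infty]}J_g(p,\tau).
\end{align*}
Thus $\Phi g$ is the value of one optimally chosen update followed by the payoff $g$.
Because of the fixed cost, even the inflated continuation payoff $M+\kappa$ is worth at most $M$.
Convexity of $\Phi$ turns this slack into geometric convergence of its iterates.

\begin{proposition}\label{prop:fp}
Exactly one Borel function $V:[0,1]\to[0,M]$ satisfies $\Phi V=V$.
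Both $V$ and $\G V$ are continuous.
\end{proposition}

\subsection{Optimal policy}

Let $\Gamma=\G V-V$ be the residual value of information.
It is continuous and vanishes at $0$ and $1$.
The uninformative experiment gives $\Gamma\ge0$, and the choice $\tau=0$ gives $\Gamma\le\kappa$.
Put
\[
\E=\{p:\Gamma(p)>0\},\qquad \I=\{p:\Gamma(p)=\kappa\}.
\]
The dynamics depend only on the following consequence of continuity:
\begin{equation}\label{eq:nested}
\I\text{ is compact},\qquad \E\text{ is open},\qquad \I\subset\E\subset(0,1).
\end{equation}
Call the connected components of $\E$ \emph{experiment intervals}.
For $x$ in an experiment interval $(a,b)$, let $F_x^*$ be the distribution on $\{a,b\}$ with mean $x$.
Both outcomes have positive probability, and neither lies in $\E$.
Finally, let $\tau^*(p)=\inf\{t\ge0:p_t\in\I\}$, with $\inf\emptyset=\infty$.

\begin{proposition}\label{prop:policy}
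The value function is $v=V$.
It is attained by the policy that waits $\tau^*(q)$ from each belief $q$ and then runs $F_x^*$ at the belief $x\in\I$ reached.
\end{proposition}

This is the policy of \citet[Theorem 2]{barilla}.
As in that paper, \emph{optimal information acquisition} means this policy, which fixes how ties are broken.

\section{Dynamics of information acquisition}\label{sec:dynamics}

\subsection{Convergence to a cycle}

\paragraph{Belief cycles}
In a cycle, every update restores one of two target beliefs, one on each side of $\pi$.

\begin{definition}
A \emph{non-degenerate belief cycle} consists of targets $q^0,q^1$, thresholds $p^0,p^1$ and waiting times $\tau^0,\tau^1$ with
\[
0\le q^0<p^0<\pi<p^1<q^1\le1,
\qquad
\tau^i=\frac1\lambda\log\frac{\pi-q^i}{\pi-p^i}.
\]
Beliefs \emph{follow} the cycle if they drift from $q^i$ to $p^i$, which takes time $\tau^i$, and are then split between $q^0$ and $q^1$, indefinitely.
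\end{definition}

\paragraph{Convergence}
The dichotomy below is Theorem 3 of \citet{barilla}.
The proof also tells which alternative holds.

\begin{theorem}\label{thm:main}
Fix a prior $p\in[0,1]$.
Under optimal information acquisition, there is an almost surely finite time $T$ such that one of the following holds with probability one.
\begin{enumerate}
\item[(A)] No update occurs after $T$, and $P_t\to\pi$.
\item[(B)] From $T$ on, beliefs follow a non-degenerate belief cycle.
\end{enumerate}
Case (B) holds if and only if $\pi$ lies in an experiment interval $(q^0,q^1)$ and $\tau^*(p)$, $\tau^*(q^0)$, $\tau^*(q^1)$ are all finite.
The targets of the cycle are then $q^0$ and $q^1$.
\end{theorem}

The proof is in Appendix~\ref{app:main}.
Its starting point has a simple interpretation.
An experiment interval is used only if the residual value of information climbs from $0$ to $\kappa$ inside it, and a continuous function on $[0,1]$ can make that climb only finitely many times.
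Any other interval offers too little to cover the fixed cost.

\subsection{Learning traps}

The prior enters the criterion only through whether a first update occurs.
Suppose that some prior leads to the cycle.
Then every prior leads either to that same cycle or to no learning at all.
If $\pi\notin\I$, the priors of the second kind form the component of $[0,1]\setminus\I$ that contains $\pi$.
This is the trap region of \citet{barilla}.

\section{Extensions and Discussion}\label{sec:discussion}

\paragraph{Length of the transitory phase}
Let $D$ be the closure of the experiment interval containing $\pi$, or $D=\{\pi\}$ if there is none.
Write $d(x)$ for the distance from $x$ to $D$, and call an update \emph{transitory} if it is made at a belief in $\I\setminus D$.
This set is compact, since the endpoints of $D$ are not in $\I$.
Drift shrinks $d$ and updates preserve its mean, which gives the following bound (Appendix~\ref{app:extensions}).

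\begin{proposition}\label{prop:speed}
Suppose $\I\setminus D\ne\emptyset$, and let $\delta=\min_{\I\setminus D}d>0$.
Then for all $t\ge0$,
\[
\prob(\text{some transitory update occurs after }t)\le\frac{d(p)}{\delta}\,e^{-\lambda t}.
\]
\end{proposition}

\paragraph{Costs that jump at certainty}
A convex $c$ may exceed its limit at $0$ or $1$, and \citet{barilla} does not explicitly exclude this.
The supremum defining $\G$ may then be unattained: take $c=0$ on $(0,1)$, $c=\infty$ at the endpoints, and a strictly convex continuation payoff.
The proofs of Proposition~\ref{prop:fp} and Theorem~\ref{thm:main} do not use the endpoint values, and Appendix~\ref{app:extensions} shows that $v=V$ still holds.
Theorem~\ref{thm:main} therefore describes the beliefs generated by Barilla's policy for these costs too.

\paragraph{Conclusion}
Long run cycles have two causes.
The fixed cost makes the set of posteriors finite.
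The binary state places these posteriors on a line, where a move toward $\pi$ either gets closer to it or crosses it.
No other feature of payoffs or costs enters the convergence argument.

\appendix
\section*{Appendix}

\section{Characterization of optimal policies: proofs}\label{app:foundations}

\subsection{The fixed point: proof of Proposition~\ref{prop:fp}}

\paragraph{Continuity is preserved}
Let $g$ be continuous.
On $(0,1)$, the function $\G g(p)-c(p)=\sup_{F\in\B(p)}\int(g-c)\,dF$ is finite, and it is concave because experiments can be mixed.
Hence $\G g$ is continuous on $(0,1)$.
Given $\varepsilon>0$, choose $L$ such that $g(q)\le g(0)+\varepsilon+Lq$ for all $q$.
Then
\[
g(p)\le\G g(p)\le g(0)+\varepsilon+Lp .
\]
So $\G g$ is continuous at $0$, and likewise at $1$.
It follows that $J_g$ is continuous on the compact set $[0,1]\times[0,\infty]$, and that $\Phi g$ is continuous.

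\paragraph{The iterates converge}
As a supremum of nondecreasing affine maps, $\Phi$ is nondecreasing and convex.
Since $0\le u\le rM$, we have $\Phi0\ge0$ and $\Phi(M+\kappa)\le M$.
The continuous functions $g_n=\Phi^n0$ and $h_n=\Phi^nM$ therefore satisfy $0\le g_n\le g_{n+1}\le h_{n+1}\le h_n\le M$.
With $\rho=M/(M+\kappa)$, I claim that
\begin{equation}\label{eq:gap}
h_n-g_n\le\rho^n(M-g_n).
\end{equation}
This holds for $n=0$.
If it holds for $n$, then $M-g_n\le\rho(M+\kappa-g_n)$ gives
\[
h_n\le(1-\rho^{n+1})\,g_n+\rho^{n+1}(M+\kappa).
\]
Applying $\Phi$ yields $h_{n+1}\le(1-\rho^{n+1})g_{n+1}+\rho^{n+1}M$, which is \eqref{eq:gap} for $n+1$.

Both sequences thus converge uniformly to one continuous function $V$, and $g_{n+1}\le\Phi V\le h_{n+1}$ shows that $\Phi V=V$.
Any fixed point with values in $[0,M]$ lies between $g_n$ and $h_n$ for all $n$, so it equals $V$. \qed

\subsection{Optimality: proof of Proposition~\ref{prop:policy}}\label{app:policy}

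\paragraph{Experiments}
Let $w=V-c$ and $W(p)=\sup_{F\in\B(p)}\int w\,dF$.
Then $W$ is concave and $W\ge w$, with equality exactly outside $\E$.
Fix $x$ in an experiment interval $(a,b)$, and an affine $\ell\ge W$ with $\ell(x)=W(x)$.
Since $w$ is upper semicontinuous and $\B(x)$ is weakly compact, some $F$ attains $W(x)$.
As $\int(\ell-w)\,dF=0$, this $F$ is carried by the set $\{w=\ell\}$, which is disjoint from $\E$.
Because $F$ has mean $x$, that set contains points $a'\le a$ and $b'\ge b$.
Concavity gives $W=\ell$ on $[a',b']$, so $w=W=\ell$ at $a$ and at $b$.
Hence $\int w\,dF_x^*=W(x)$; that is, $F_x^*$ attains $\G V(x)$.

\paragraph{Timing}
Write $J=J_V$, and let $\sigma$ maximize the continuous function $J(p,\cdot)$ on $[0,\infty]$.
The identity
\[
J(p,t+\tau)=\int_0^te^{-rs}u(p_s)\,ds+e^{-rt}J(p_t,\tau)
\]
shows that $J(p_t,\sigma-t)=V(p_t)$ for every finite $t\le\sigma$.
If $\sigma<\infty$, taking $t=\sigma$ gives $p_\sigma\in\I$.
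So $\tau^*(p)\le\sigma$ in all cases.
If $t=\tau^*(p)$ is smaller than $\sigma$, then $p_t\in\I$ gives $J(p_t,0)=V(p_t)=J(p_t,\sigma-t)$, and so $J(p,t)=J(p,\sigma)$.
Thus $\tau^*(p)$ attains $V(p)$.

\paragraph{Verification}
For any policy, applying $V=\Phi V$ at $Q_0,\dots,Q_{n-1}$ in turn gives
\begin{equation}\label{eq:verify}
V(p)\ge\Esp\Bigl[\int_0^{\tau_n}e^{-rt}u(P_t)\,dt+e^{-r\tau_n}V(Q_n)-\sum_{i=1}^ne^{-r\tau_i}\bigl(C(F_i)+\kappa\bigr)\Bigr].
\end{equation}
If the expected discounted cost is finite, then $\kappa\sum_n\Esp[e^{-r\tau_n}]<\infty$.
Then $\tau_n\to\infty$ almost surely, and the right side tends to the payoff of the policy.
Any other policy has payoff $-\infty$.
Hence $V\ge v$.

The proposed policy is admissible: its posteriors lie outside the closed set $\I$, so their waiting times are positive.
By the two preceding steps it satisfies \eqref{eq:verify} with equality.
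The first two terms inside the expectation add up to at most $M$, and $V(p)\ge0$, so its expected discounted cost is at most $M$.
Letting $n\to\infty$ shows that its payoff is $V(p)$. \qed

\section{Convergence: proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Finitely many posteriors}
By \eqref{eq:nested}, the experiment intervals are a disjoint open cover of the compact set $\I$, so only finitely many of them meet $\I$.
All posteriors $Q_1,Q_2,\dots$ are endpoints of these intervals.
They therefore lie in a fixed finite set outside $\E$, on which $\tau^*>0$.

A posterior $q$ with $\tau^*(q)<\infty$ determines the belief at which the next update occurs.
Call the two outcomes of that update the \emph{successors} of $q$.
At every visit to $q$, each successor is drawn with a fixed positive probability, whatever the past.
So, almost surely, whenever a posterior \emph{recurs} (appears infinitely often), both of its successors recur.
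Fix a path with this property.

\paragraph{The nearest recurring posterior}
If the path has finitely many updates, let $T$ be the time of the last one, or $0$ if there is none.
Beliefs then drift to $\pi$, as in (A).

Otherwise, choose a recurring posterior $q$ nearest to $\pi$.
Since $0<\tau^*(q)<\infty$ and $\pi$ does not drift, $q\ne\pi$.
By symmetry assume $q<\pi$.
The next update occurs at some $x\in(q,\pi)$; let $(q^0,q^1)$ be its experiment interval.
The successor $q^1$ recurs and exceeds $q$, so the choice of $q$ forces $q^1>\pi$.
Therefore
\[
q^0<x<\pi<q^1 .
\]
Both $q^0$ and $q^1$ recur, so the times $\tau^i=\tau^*(q^i)$ are finite and positive.
The threshold $p^i=\pi+e^{-\lambda\tau^i}(q^i-\pi)$ thus lies strictly between $q^i$ and $\pi$.
In particular it lies in $(q^0,q^1)$, so the update at $p^i$ again yields $q^0$ or $q^1$.
This is (B), with $T$ the time of the first posterior in $\{q^0,q^1\}$.

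\paragraph{Which case occurs}
The argument just given shows that infinitely many updates have probability zero unless the condition in the theorem holds.
Conversely, suppose it holds.
A first update occurs because $\tau^*(p)<\infty$.
Every posterior lies outside $(q^0,q^1)$, so its drift path contains $q^0$ or $q^1$ and hence meets $\I$.
Updates then never end, and (B) holds almost surely. \qed

\section{Extensions: proofs}\label{app:extensions}

\paragraph{Proof of Proposition~\ref{prop:speed}}
Since $d$ is convex and $d(\pi)=0$, drift satisfies $d(x_s)\le e^{-\lambda s}d(x)$.
The endpoints of $D$ are outside $\E$, so $d$ is affine on the closure of each experiment interval, and $\int d(q)\,F_x^*(dq)=d(x)$.
Fix $t$.
Let $Z_n=e^{\lambda\tau_n}d(Q_n)$ if $\tau_n\le t$, and $Z_n=e^{\lambda t}d(P_t)$ otherwise.
The two facts give $\Esp[Z_{n+1}]\le\Esp[Z_n]$.
As $Z_0=d(p)$ and $\tau_n\to\infty$, bounded convergence yields $\Esp[d(P_t)]\le e^{-\lambda t}d(p)$.
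In the set $\{d<\delta\}$, every update starts and ends in $D$, so beliefs never leave this set.
A transitory update after $t$ therefore requires $d(P_t)\ge\delta$, and Markov's inequality gives the bound. \qed

\paragraph{The value when $c$ jumps at an endpoint}
Let $\bar c\le c$ be obtained by replacing the endpoint values of $c$ with their limits, and let $\bar C$ be the corresponding cost.
For $x\in(0,1)$, $F\in\B(x)$ and $\varepsilon\in(0,1)$, let $F^\varepsilon$ be the law of $(1-\varepsilon)Q+\varepsilon x$ with $Q\sim F$.
Its outcomes are interior, so convexity gives $C(F^\varepsilon)\le\bar C(F)$.
Passing from $F$ to $F^\varepsilon$ changes the integral of a continuous function by at most its modulus of continuity at $\varepsilon$.
Hence $c$ and $\bar c$ define the same operator $\G$ on continuous functions, and the same $V$, $\E$ and $\I$.
Since $C\ge\bar C$, Proposition~\ref{prop:policy} for $\bar c$ gives $v\le V$.

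For the reverse inequality, use the waiting times $\tau^*$ and the experiments $(F_x^*)^\varepsilon$.
For small $\varepsilon$, the posteriors avoid $\I$, and the modulus $\eta$ of $V$ at $\varepsilon$ is below $\kappa$.
Each experiment attains $\G V$ up to $\eta$, so \eqref{eq:verify} holds in reverse with $\kappa-\eta$ in place of $\kappa$.
As in Appendix~\ref{app:policy}, this gives $(\kappa-\eta)\sum_n\Esp[e^{-r\tau_n}]\le M$, and the payoff is at least $V(p)-\eta M/(\kappa-\eta)$.
Letting $\varepsilon\to0$ proves $v=V$. \qed

\end{document}
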